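# The Cost of Simple Bidding: Short Proofs with Three Bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosshard and Seuken showed that a bidder who wants a single good in a combinatorial auction can gain an exponential factor in utility by bidding on goods she does not want. Their proof treats first price and VCG-nearest separately, and the second case needs five bidders, 31 core constraints and a quadratic minimization. We give one three-bidder construction that covers first price and every minimum-revenue core-selecting rule. Its payments are determined by adding two inequalities. The construction also shows that every best response has exponentially many atomic bids, a claim that fails in the original VCG-nearest family. We also give a short common proof of their two theorems on the nonexistence of equilibria in simple strategies, with one hypothesis removed.

## 1. Introduction

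Combinatorial auctions (CAs) let bidders make offers on bundles of goods. Two payment rules dominate in practice: *first price*, and *VCG-nearest* (Day and Cramton 2012), which picks a point of minimum revenue in the core. Neither is strategyproof, so bidders can be expected to shade their bids. One might still hope that *simple* bids, placed only on the bundles a bidder actually wants, are enough.

Bosshard and Seuken (2021), henceforth BS, showed that they are not. Their first result (Theorems 1 and 2 of BS) is that a broad class of two-good auctions has no Bayes-Nash equilibrium (BNE) in simple strategies. Their second and main result (Theorems 3 and 4 of BS) measures the cost of simple bidding. With $m$ goods, an unrestricted, or *complex*, best response can earn $\Theta(2^m)$ times as much as a simple one, and can require $\Theta(2^m)$ atomic bids. We reprove all four theorems from the definitions.

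Our main simplification is to let revenue minimization alone determine the payment (Section 4). If a bidder's payment counts toward two binding core constraints, then raising it by one unit lets two other payments fall by one unit each. The cheapest core point therefore charges her the full bid. No distance to VCG has to be computed.

We first treat the equilibrium result (Section 5). A single sequence of deviations handles both payment rules, without an analysis of the shapes of winning thresholds or a comparison of areas.

We then prove the exponential separation (Section 6). Where BS use two auction families and six lemmas, we use one family and two lemmas. The proof applies to every minimum-revenue core-selecting rule, an extension that BS left open. It also covers bids with arbitrarily high losing atoms. This matters, because in the VCG-nearest family of BS such an atom yields a best response with only two atoms (Section EC.1).

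## 2. Related Work

The closest work is BS, and we know of no other proof of their theorems. We keep three of their ideas: duplicating the global bidder's bid as a fallback, using unwanted goods as a signal that selects one atom of a bid, and spacing winning thresholds geometrically with geometrically growing probabilities. What we add is the three-bidder payment argument, a device for ruling out high losing bids, and the unified proofs.

Minimum-revenue core-selecting rules go back to Day and Raghavan (2007) and Day and Milgrom (2008). Abhishek and Hajek (2012) study cores in which one winner appears in many constraints. Cheng et al. (2023) point out that minimizing revenue can be very unfair to an individual winner, who may be left with no surplus. Our payment lemma produces this known effect for all relevant bids at once. The VCG-nearest formula in Lemma 1 is also known (Goeree and Lien 2016, Ausubel and Baranov 2020), and we rederive it.

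Beck and Ott (2013) observed that overbidding on a losing bundle can reduce a bidder's payment. That is the manipulation in Section EC.1. Finally, our bound of $k$ times the simple utility for a bid with $k$ atoms is the bidder's counterpart of the menu-size bound of Hart and Nisan (2019).

## 3. Preliminaries

### 3.1. Formal Model

We use the model of BS. Goods $M=\{1,\dots,m\}$ are sold to a set $N$ of bidders. A bid $b_i$ is an XOR combination, written with $\oplus$, of *atoms* $(K,\beta)$, where $K$ is a nonempty bundle and $\beta\ge0$. The reported value $b_i(K)$ is the largest amount of an atom on a subset of $K$, or zero if there is none.

The auction allocates disjoint bundles $X_i(b)$ that maximize total reported value. A bidder *wins* if her bundle has positive reported value, and otherwise receives nothing. Ties go first to allocations with more winners, and then to bidders with lower indices. Utility is true value minus payment.

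### 3.2. Payment Rules and the Core

Let $W(L)$ be the largest total reported value that a coalition $L\subseteq N$ can obtain from $M$. A payment vector $p$ is in the *core* if $0\le p_i\le b_i(X_i(b))$ for all $i$ and

$$\sum_{i\notin L}p_i\ \ge\ W(L)-\sum_{i\in L}b_i(X_i(b))\qquad\text{for all }L\subseteq N. \tag{1}$$

For $L=N\setminus\{i\}$, the right-hand side is bidder $i$'s *VCG payment*.

The *first-price* rule charges $p_i=b_i(X_i(b))$. This vector is in the core because $W(L)\le W(N)$. An *MRC rule* is any rule that selects a point of the *minimum-revenue core*, the set of core vectors minimizing $\sum_i p_i$. *VCG-nearest* is the MRC rule that selects the point closest to the VCG payments in Euclidean distance.

### 3.3. Simple Bids, Best Responses and Equilibrium

A bid is *simple* if each of its atoms is on a bundle that the bidder values strictly more than every proper subset. A *single-minded* bidder has some value for one bundle and its supersets, and zero value otherwise. Her simple bids amount to at most one atom, placed on that bundle.

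Given a distribution of the other bids, we write $\bar u_i(b_i)$ for expected utility. Its supremum over simple bids is $\bar u_i^s$, and its supremum over all bids is $\bar u_i^c$. Bids attaining these are *simple* and *complex best responses*.

A strategy is a measurable map from valuations to bids, and it is simple if all its bids are. A *BNE* is a strategy profile in which every type of every bidder plays a complex best response, given her beliefs conditional on her type.

## 4. Why Can Minimum Revenue Mean First Price?

The following example contains the idea behind the main proof.

**Example 1.** There are three goods, and the bids are

$$b_1=(\{1\},1),\qquad b_2=(\{2\},2)\oplus(M,4),\qquad b_3=(\{3\},2)\oplus(M,\tfrac92).$$

Each bidder wins one good, and the VCG payments are $(\frac12,\frac32,1)$. The two bids on $M$ also impose

$$p_1+p_3\ge2,\qquad p_1+p_2\ge\tfrac52.$$

Adding these shows that revenue is at least $\frac92-p_1\ge\frac72$. The core vector $(1,\frac32,1)$ attains this bound. Hence every MRC rule charges bidder 1 her full bid, which is twice her VCG payment.

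In Section 6, the same calculation applies to every bid that bidder 1 could usefully make.

## 5. Simple Strategies Cannot Form a BNE

Consider two goods and three single-minded bidders. For $i=1,2$, *local* bidder $i$ has a random value $v_i\ge0$ for $\{i\}$, and these values may be correlated. The *global* bidder 3 has value 1 for $M=\{1,2\}$.

**Definition 1 (BS).** The domain is in the class *LLG-A* if:

- (A1) $\Pr[v_1>1]>0$.
- (A2) $\Pr[v_2>0\mid v_1]>0$ whenever $v_1>1$.
- (A3) $\Pr[v_1+v_2<1]>0$.
- (A4) $\Pr[v_2<\varepsilon\mid v_1]>0$ whenever $v_1>1$ and $\varepsilon>0$.

**Theorem 1.** *In an LLG-A domain under first price, no BNE consists only of simple strategies. Under VCG-nearest, the same holds for BNEs in which bidder 3 bids truthfully.*

This contains Theorems 1 and 2 of BS, the second of which also assumes $v_2<1$.

We write $x,y,g$ for the amounts of simple bids by bidders 1, 2 and 3, with zero for an empty bid. We put $\tau=\max(g-y,0)$.

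**Lemma 1.** *Let $g>0$, and let the rule be first price or VCG-nearest.*

*(a) Under simple bids, bidder 1 wins exactly when $x>0$ and $x+y\ge g$. She then pays $x$ under first price and $\frac12(\tau+\min(x,g))$ under VCG-nearest. The symmetric statement holds for bidder 2.*

*(b) Suppose $x<g$ and bidder 1 adds the atom $(M,g)$. If $x+y<g$, she wins $M$ and pays $g$. If $x>0$ and $x+y\ge g$, the outcome is unchanged.*

*Proof.* The allocations follow from the tie-breaking rule, and the first-price payments are immediate.

For VCG-nearest in (a), the constraints (1) reduce to $p_1\ge\tau$, $p_2\ge\max(g-x,0)$ and $p_1+p_2\ge g$. The first two bounds are the VCG payments. So the minimum-revenue core is the segment $p_1+p_2=g$ with $\tau\le p_1\le\min(x,g)$. On this segment, the squared distance to VCG is $(p_1-\tau)^2+(\min(x,g)-p_1)^2$, which is smallest at the midpoint.

In the first case of (b), bidder 1's VCG payment and her bid both equal $g$. In the second case, bidder 3 loses, so only coalitions containing bidder 3 matter in (1). The new atom duplicates bidder 3's bid and leaves $W(L)$ unchanged for those coalitions. Thus neither the core nor the VCG payments change. ∎

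*Proof of Theorem 1.* Suppose that $x=x(v_1)$, $y=y(v_2)$ and $g$ form such a BNE. Call bidder 1 *high* if $v_1>1$. We have $g>0$, since otherwise a high type would win with every positive first-price bid and have no best response.

**Step 1: Almost surely, no local bidder pays more than her value.** By symmetry, consider a type of bidder 1 whose bid can win at a loss. Under first price, that bid never earns a profit, while the truthful bid earns zero. Under VCG-nearest, we must have $v_1<\min(x,g)$. Her bid then earns less than $(v_1-\tau)/2$ when it wins, while the truthful bid always earns $\max(v_1-\tau,0)/2$. Under either rule, the truthful bid is never worse and avoids every loss. So in equilibrium, losses have probability zero.

**Step 2: $g\le1$.** Under VCG-nearest, $g=1$ by assumption. Under first price, suppose $g>1$. By Step 1, the locals almost surely lose when $v_1+v_2<1$. By (A3), bidder 3 then wins with positive probability, always at a loss, and would rather abstain.

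**Step 3: Almost every high type bids $x\ge g$.** Consider a high type with $x<g$, and add the atom $(M,g)$ to her bid. When $x+y<g$, her utility rises from zero to $v_1-g>0$. Otherwise it does not fall: for $x>0$ this is Lemma 1(b), and for $x=0$ she earned nothing before and pays at most $g$ now.

Equilibrium therefore requires $\Pr[x+y\ge g\mid v_1]=1$. But then bidder 2 wins and pays at least $g-x>0$, which exceeds $v_2$ with positive conditional probability by (A4). By Step 1, such high types have probability zero.

**Step 4: A high type with $x\ge g$ has $\Pr[y>0\mid v_1]=0$.** If not, then for small enough $\eta\in(0,g)$,

$$\Pr[y\ge\eta\mid v_1]\ >\ \Pr[0<y<\eta\mid v_1], \tag{2}$$

because the two sides tend to $\Pr[y>0\mid v_1]$ and to zero. Let her switch to $(\{1\},g-\eta)\oplus(M,g)$. By Lemma 1, she still always wins good 1. Under either rule, her payment falls by at least $\eta/2$ when $y\ge\eta$, and rises by at most $y/2$ when $y<\eta$. By (2), the switch is profitable, which is impossible in equilibrium.

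**Step 5: Bidder 2 has a profitable deviation.** By (A1), (A2) and Steps 3 and 4, the event $\{x\ge g,\ y=0,\ v_2>0\}$ has positive probability. So some type $v_2>0$ bids zero although $\Pr[x\ge g\mid v_2]>0$. Bidding $v_2/2$ instead never makes a loss, and earns at least $v_2/2$ whenever $x\ge g$. This is a contradiction. ∎

## 6. An Exponential Gap between Simple and Complex Bids

We now fix the distribution of the other bids and compare bidder 1's best responses.

**Theorem 2.** *For every $m\ge4$, there is an auction with $m$ goods, a single-minded bidder 1 and two independently bidding rivals, such that the following hold under first price and under every MRC rule, including VCG-nearest.*

*(a) The best response utilities satisfy $2^{m-4}\le \bar u_1^c/\bar u_1^s\le2^{m-3}$.*

*(b) Every bid with $k$ atoms has expected utility at most $k\,\bar u_1^s$.*

*(c) There is a simple best response with one atom and a complex best response with $2^{m-3}$ atoms. Every complex best response has at least $2^{m-4}$ atoms.*

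This contains Theorems 3 and 4 of BS, including their statements about the number of atoms.

The proof embeds Example 1 in exponentially many states. Each state leaves a different bundle available to bidder 1 and has its own winning threshold. Every state offers the same expected profit. One atom can collect at most two states' worth of it, while one atom per state collects all of it. Two coin tosses make very high bids unprofitable.

### 6.1. The Auction Family

Let $r=2^{m-3}$. List the bundles that contain good 1 but neither good 2 nor good 3 as $K_1,\dots,K_r$, in order of nondecreasing size. Let $t_j=1-2^{-j}$.

**Definition 2.** Bidder 1 is single-minded with value 1 for $\{1\}$. Bidders 2 and 3 each toss a fair coin. Bidder 3 also draws $j\in\{1,\dots,r\}$ with probability proportional to $2^j$. All three draws are independent, and the bids are as follows.

| Bidder | Heads | Tails |
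|---|---|---|
| 2 | $(\{2\},2)\oplus(M,4)$ | $(M,2)$ |
| 3 | $\big(M\setminus(K_j\cup\{2\}),\,2\big)\oplus(M,4+t_j)$ | $(M,2)$ |

*State $j$* is the event that both coins show heads and $j$ is drawn. Its probability is $c\,2^j$, where $c>0$ is a normalizing constant.

### 6.2. Proof of Theorem 2

We first dispose of the tails outcomes and of high bids.

**Lemma 2.** *If either coin shows tails, bidder 1 pays at least 2 whenever she wins. Moreover, every bid with $b_1(M)>2$ has $\bar u_1(b_1)\le0$.*

*Proof.* If bidder 1 wins, neither rival receives $M$. With one tail, this reduces the rivals' total reported value from at least 4 to at most 2. With two tails, it reduces it from 2 to 0. So her VCG payment, and hence her payment, is at least 2.

A bid with $b_1(M)>2$ wins on two tails, where it earns at most $-1$. It earns at most 0 on one tail and at most 1 on two heads. Two tails and two heads are equally likely. ∎

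Next, we show that the remaining bids are charged first price.

**Lemma 3.** *Let $b_1(M)\le2$, and put $\beta=b_1(K_j)$. In state $j$, bidder 1 wins exactly when $\beta\ge t_j$, and she then pays $\beta$.*

*Proof.* Write $t=t_j$. Giving $M$ to bidder 3 yields a total reported value of $4+t$. Every other allocation with at most two winners yields at most 4. With three winners, bidder 1's bundle lies within $K_j$, so the best total is $4+\beta$. Ties favor more winners, so bidder 1 wins exactly when $\beta\ge t$. The three winning bids are then $\beta,2,2$, which settles first price.

By the same comparison, the nontrivial constraints (1) are the following.

| $L$ | $W(L)$ | Constraint |
|---|---|---|
| $\{2\}$ | $4$ | $p_1+p_3\ge2$ |
| $\{3\}$ | $4+t$ | $p_1+p_2\ge2+t$ |
| $\{1\}$ | $b_1(M)$ | $p_2+p_3\ge b_1(M)-\beta$ |
| $\{1,2\}$ | $4$ | $p_3\ge2-\beta$ |
| $\{1,3\}$ | $4+t$ | $p_2\ge2+t-\beta$ |
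| $\{2,3\}$ | $4+t$ | $p_1\ge t$ |

Since $t\le\beta\le b_1(M)\le2$, the vector $(\beta,\ 2+t-\beta,\ 2-\beta)$ satisfies all six, and each entry lies between zero and the winning bid. So it is in the core, with revenue $4+t-\beta$.

Adding the first two constraints shows that every core vector has revenue at least $4+t-p_1$. A core vector of minimum revenue therefore has $p_1\ge\beta$, and so $p_1=\beta$. ∎

It remains to sum over the states.

*Proof of Theorem 2.* By Lemma 2, the upper bounds below need only be proved for $b_1(M)\le2$. For such bids, Lemmas 2 and 3 give

$$\bar u_1(b_1)\ \le\sum_{j:\ b_1(K_j)\ge t_j}c\,2^j\,\big(1-b_1(K_j)\big). \tag{3}$$

Equality holds if every atom contains good 1 and has an amount below 2, since such a bid never wins on tails.

**Complex bids.** Each term of (3) is at most $c\,2^j(1-t_j)=c$, so $\bar u_1^c\le cr$. Now consider

$$b_1^*=(K_1,t_1)\oplus\dots\oplus(K_r,t_r).$$

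Since $K_i\subseteq K_j$ implies $i\le j$, we have $b_1^*(K_j)=t_j$ for all $j$. So $b_1^*$ earns $cr$, and $\bar u_1^c=cr$.

**Bids with $k$ atoms.** Put $s=2c(1-2^{-r})$. Assign each term of (3) to an atom whose amount is $b_1(K_j)$. Fix an atom, and let $J$ be the largest index assigned to it. Its amount is at least $t_J$, so its terms sum to at most

$$2^{-J}\sum_{j\le J}c\,2^j=2c(1-2^{-J})\le s.$$

Hence a bid with $k$ atoms earns at most $ks$.

**Simple bids.** The case $k=1$ gives $\bar u_1^s\le s$. The bid $(\{1\},t_r)$ wins in every state and earns exactly $s$. So $\bar u_1^s=s$, which proves (b).

Since $c\le s\le2c$, the ratio $\bar u_1^c/\bar u_1^s=cr/s$ lies between $r/2$ and $r$. This is (a). By (b), a complex best response needs at least $cr/s\ge r/2$ atoms. Together with the two best responses exhibited above, this gives (c). ∎

## 7. Discussion

BS suggested that rules such as nearest-bid, which approach the minimum-revenue core from above, might be less exposed to their construction. Theorem 2 shows that no choice of point in that set avoids the exponential gap.

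For MRC rules, the number of bidders cannot be reduced. With two bidders, (1) only requires each bidder to pay at least her VCG payment. Every MRC rule is then VCG, and a truthful simple bid is optimal.

Like the theorems of BS, Theorem 2 concerns best responses to a fixed distribution of bids, and it bounds a ratio of very small utilities. It does not assert an exponential gap in equilibrium.

## 8. Conclusion

Both results of BS have short proofs that treat the payment rules together. The equilibrium result follows from a few explicit deviations. The exponential separation follows from adding two core constraints and summing a geometric series. Whether a comparable gap can occur in a BNE is a natural next question.

## Electronic Companion

### EC.1. A Two-Atom Best Response in the Original VCG-Nearest Family

This section is not used in the proofs above. It explains why the statement about atoms needed a new construction.

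The VCG-nearest family of BS has $m+3$ goods and a large constant $C$. Bidder 1 has value 1 for good $m+1$. Bidders 2, 3 and 4 bid $C$ on $\{m+2\}$, $\{m+3\}$ and $\{m+1,m+2,m+3\}$, respectively. Bidder 5 bids $(T,C)\oplus(T\cup\{m+1\},C+t)$, where $T\subseteq\{1,\dots,m\}$ and $t\in[\frac12,1)$ are random.

**Proposition EC.1.** *In this family, under every MRC rule, a complex best response for bidder 1 is*

$$(\{m+1\},1)\oplus(\{m+1,m+2\},C+\tfrac12).$$

*Proof.* The efficient allocation gives goods $m+1,m+2,m+3$ to bidders 1, 2, 3 and gives $T$ to bidder 5. The coalitions $\{2,3,4,5\}$ and $\{1,3,4,5\}$ impose $p_1\ge t$ and $p_2\ge C-\frac12$. So every core vector is coordinatewise at least $p=(t,\,C-\frac12,\,0,0,0)$.

To see that $p$ is in the core, price good $m+1$ at $t$, good $m+2$ at $C-\frac12$, and all other goods at zero. Each bidder's allocated bundle then maximizes her reported value minus its price. For bidder 4, this uses $t\ge\frac12$. Summing over a coalition $L$ gives

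$$W(L)-\sum_{i\in N}p_i\ \le\ \sum_{i\in L}\big(b_i(X_i(b))-p_i\big),$$

which is (1). Hence $p$ is the only core vector of minimum revenue.

Bidder 1 thus always earns $1-t$. No bid earns more, since her VCG payment for any bundle containing good $m+1$ is at least $t$. ∎

The payment lemma of BS assumes that bidder 1's other atoms have amounts of at most 1, which excludes this bid. Their utility ratio is unaffected, and Theorem 2 shows that their Theorem 4 is true as stated.
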